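\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tsp}{\mathrm{tsp}}
\newcommand{\best}{\mathrm{dp}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}

\title{A Simpler FPT Approximation Algorithm for the Multiple-Depot\\
Split Delivery Vehicle Routing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multiple-depot split delivery vehicle routing problem, $k$ depots with
limited fleets must meet the demands of customers in a metric space at minimum
travel cost, and several vehicles may share one customer.
Zhao, Su, and Xiao (2026) proved that an $\alpha$-approximation for the metric
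traveling salesman problem (TSP) gives a $(2\alpha+1+\varepsilon)$-approximation
for this problem, with a running time that is polynomial apart from a factor
$2^{\bigO(k\log k/\varepsilon)}$.
We give a simpler proof of their theorem.
We cut the instance into pieces that exchange no vehicles and serve each piece
from a single TSP tour.
The analysis then consists of two short lemmas, and it needs no cycle cover and
no accounting of vehicles across pieces.
Because the pieces are independent, they can be chosen by dynamic programming,
which also lowers the exponential factor to $2^{\bigO(k/\varepsilon)}$.
\end{abstract}

\section{Introduction}
The vehicle routing problem (VRP) asks for cheap tours from a depot that together
meet the demands of a set of customers, where no tour may carry more than a given
capacity. Throughout this paper, deliveries to one customer may be split among
several tours. In the VRP, and in its multiple-depot version (MD-VRP), any number
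of vehicles may be used. When the fleet at each depot is limited, the two problems
become the split delivery VRP (SDVRP) and the multiple-depot SDVRP (MD-SDVRP).

Limited fleets make the multiple-depot problem harder to approximate by the usual
methods. A customer can no longer be sent to its nearest depot, and there may be
no spare capacity to pay for half-empty vehicles.

We take the number $k$ of depots as a parameter. A $\rho$-approximation algorithm
returns a solution of cost at most $\rho$ times the optimum. It is
\emph{fixed-parameter tractable} (FPT) if its running time is a function of $k$
times a polynomial in the input size, and \emph{slice-wise polynomial} (XP) if its
running time is polynomial for each fixed $k$.

\subsection{Related Work}
All results below concern general metrics. We write $\alpha$ for the ratio of an
approximation algorithm for the traveling salesman problem (TSP). One can take
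$\alpha=3/2$ \citep{Christofides76,Serdyukov78}, or a slightly smaller constant
\citep{KKO21,KKO23}.

\paragraph{The VRP and the SDVRP.}
Cutting a TSP tour into segments that each fill one vehicle goes back to
\citet{HR85} and gives the ratio $\alpha+1$ for the VRP.
\citet{BTV23} lowered this ratio by a small constant, and \citet{ZSX26} carried
their bound over to the SDVRP.

\paragraph{The MD-VRP and the MD-SDVRP.}
For the MD-VRP, \citet{LS90} obtained the ratio $2\alpha+1$ by tour partitioning,
and \citet{ZX26a} recently reached $10/3$.
For the MD-SDVRP with fixed $k\ge2$, \citet{LXXD23} obtained the ratio $6-4/k$ by
splitting cycles into paths and assigning the paths to vehicles.
\citet[Theorem~1]{ZSX26} improved this to an FPT
$(2\alpha+1+\varepsilon)$-approximation with running time
\begin{equation}\label{eq:old}
2^{\bigO(k\log k/\varepsilon)}\cdot\bigO\bigl(|V|f(|V|)+|V|^4\log|V|\bigr),
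\end{equation}
where $V$ is the set of customers and depots and $f$ is the running time of the
TSP algorithm. This is the theorem that we reprove, and theirs is the only earlier
proof that we know.
For unrestricted $k$, \citet{ZX26b} gave a polynomial-time algorithm with the
ratio $6\cdot2^{33}$.

Without capacities, the problem is the multiple-depot TSP (MD-TSP). It has an XP
$(\alpha+\varepsilon)$-approximation \citep{TVZ22}, a randomized FPT
$(3/2+\varepsilon)$-approximation \citep{DKM23}, and an FPT
$(\alpha+\varepsilon)$-approximation \citep[Theorem~2]{ZSX26}.

\subsection{Our Results}
We give a self-contained proof that the MD-SDVRP has a
$(2\alpha+1+\varepsilon)$-approximation algorithm. Its running time is
\[
2^{\bigO(k/\varepsilon)}\cdot\bigO\bigl(f(|V|)+|V|^2\log^2|V|\bigr),
\]
which improves both factors in~\eqref{eq:old}.

For $S\subseteq V$, let $\tsp(S)$ be the cost of an optimal TSP tour on $S$. Let
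$\opt(S)$ be the optimal cost of serving the customers in $S$ \emph{with the
vehicles stationed in $S$ only}. The theorem is the combination of two facts.
\begin{enumerate}
\item One can compute $\bigO(k/\varepsilon)$ clusters such that some partition of
$V$ into unions of clusters $S_1,\dots,S_p$ has $\sum_i\opt(S_i)\le\opt(V)$ and
$\sum_i\tsp(S_i)\le(1+\frac{\varepsilon}{2\alpha})\opt(V)$.
\item For any $S$, one can serve the customers in $S$ from within $S$ at cost at
most $2\alpha\,\tsp(S)+\opt(S)$.
\end{enumerate}

Two underlying ideas come from \citet{ZSX26}: grouping the vertices along cheap
edges, and using Hall's theorem to match tour segments to the vehicles of an
optimal solution. The second builds on the framework of \citet{LXXD23}. What we
change is that vehicles never leave their own part. \citet{ZSX26} build a cycle
cover of the whole graph, and all its cycles draw on the common fleet through one
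flow network. They therefore need a class of ``good'' covers, a count of the
vehicles that a cover requires, a test of this count during the enumeration, and a
division of the optimal tours among the cycles. Working with $\opt(S)$ removes all
four, since only the case of a single cycle is left. We also cut one list of unit
demands into blocks, as in classical tour partitioning, so the analysis needs
neither residual demands nor two kinds of paths. Finally, the cost of a part now
depends on that part alone. Hence the subset recurrence that \citet{ZSX26} use for
the MD-TSP applies to the MD-SDVRP too, and this removes the factor $\log k$ from
the exponent.

\section{Preliminaries}
An instance $I$ consists of a complete graph $G$ on $V=J\cup D$, where $J$ is the
set of customers and $D$ is the set of $k$ depots. The edge costs $c$ are
nonnegative and symmetric and obey the triangle inequality. Customer $v$ has
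demand $q_v$, depot $u$ has $r_u$ vehicles, and every vehicle has capacity $Q$.
These three quantities are positive integers written in binary.

The cost $c(W)$ of a walk $W$ is the sum of its edge costs, counted with
multiplicity. Skipping vertices of a walk, called \emph{shortcutting}, does not
increase its cost. A \emph{tour from} a depot $u$ leaves $u$, visits distinct
customers, and returns to $u$.

\begin{definition}[The MD-SDVRP]
A solution has at most $r_u$ tours from each depot $u$, one per vehicle used. Each
tour delivers integer amounts, at most $Q$ in total, to the customers that it
visits, and each customer $v$ receives exactly $q_v$. The task is to find a
solution whose tours have minimum total cost.
\end{definition}

We assume that $I$ has a solution and write $\opt$ for the optimal cost. As in
\citet{ZSX26}, identical tours are output once together with their multiplicity,
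and arithmetic operations take unit time.

For $S\subseteq V$, the \emph{subinstance} $I[S]$ keeps the customers and depots
in $S$, with their demands and vehicles. It is feasible exactly when
$\sum_{v\in J\cap S}q_v\le Q\sum_{u\in D\cap S}r_u$. Its optimal cost is
$\opt(S)$, which is $\infty$ if it is infeasible. If $S_1,\dots,S_p$ partition
$V$, then solutions to $I[S_1],\dots,I[S_p]$ together form a solution to $I$. By
shortcutting, every closed walk that visits all of $S$ costs at least $\tsp(S)$.

We are given a TSP algorithm with constant ratio $\alpha$ that takes at most
$f(|V|)$ time on at most $|V|$ vertices. We also use two classical results.
\begin{itemize}
\item \citet{Hall35}: if any $j$ sets of a finite family together contain at least
$j$ elements, for every $j$, then one can pick an element from each set without
picking any element twice.
\item \citet{Orlin93}: in a feasible uncapacitated network with $N$ nodes, $M$
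arcs, nonnegative costs, and integer supplies and demands, an integral
minimum-cost flow can be found in $\bigO(N\log N\,(M+N\log N))$ time.
\end{itemize}

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:analysis}
analyzes it.

\section{An FPT Approximation Algorithm for the MD-SDVRP}

\subsection{The Algorithm}\label{sec:alg}
We may assume that $0<\varepsilon\le1$. The algorithm groups the vertices into a
few clusters, serves every union of clusters as a separate instance, and returns
the cheapest combination of these solutions.

\subsubsection{The Clusters}
Let $K=k+\lceil4\alpha(k-1)/\varepsilon\rceil$. We run the algorithm of
\citet{Kruskal56} and stop it early. That is, starting from the forest on $V$
without edges, we add a cheapest edge between two components as long as there are
more than $K$ components. Let $F$ be the resulting forest. The vertex sets of its
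components are the \emph{clusters}, and $\U$ denotes the family of all unions of
clusters. Thus $|\U|\le2^K$.

\subsubsection{The Solution Construction}
The following procedure, \textsc{Serve}$(S)$, solves a feasible subinstance
$I[S]$.
\begin{enumerate}
\item Run the TSP algorithm on $S$. Let $v_1,\dots,v_t$ be the customers of $S$ in
the order in which the resulting cycle visits them.
\item Form the list with $q_{v_1}$ copies of $v_1$, then $q_{v_2}$ copies of
$v_2$, and so on. Cut it into consecutive \emph{blocks} of $Q$ copies, where the
last block may be shorter. The customers occurring in a block $B$ form a subpath
$P_B$ of $v_1\dots v_t$. A vehicle from depot $u$ \emph{serves} $B$ by driving the
tour $uP_Bu$ and delivering one unit for each copy in $B$.
\item Assign the blocks to the depots in $S$, at most $r_u$ blocks to depot $u$, so
that the total cost of the tours $uP_Bu$ is minimum. Return these tours.
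\end{enumerate}
The list is never written out; see the proof of Lemma~\ref{lem:serve}.

Let $a(S)$ be the cost of \textsc{Serve}$(S)$, with $a(S)=\infty$ if $I[S]$ is
infeasible. Algorithm~\ref{alg:main} finds a partition of $V$ into members of $\U$
that minimizes the sum of these costs.

\begin{algorithm}[ht]
\small
\caption{An FPT $(2\alpha+1+\varepsilon)$-approximation algorithm for the MD-SDVRP}
\label{alg:main}
\textbf{Input:} An instance $I$, a constant $\varepsilon\in(0,1]$, and the TSP
algorithm.\\
\textbf{Output:} A solution to $I$.
\begin{algorithmic}[1]
\State Compute the clusters, and compute $a(S)$ for every nonempty $S\in\U$. Set
$\best(\emptyset)=0$.
\For{each nonempty $S\in\U$, in order of increasing size}
\State $\best(S)=\min\{a(S')+\best(S\setminus S') : S'\in\U,\
\emptyset\ne S'\subseteq S\}$.
\EndFor
\State \Return the union of the solutions \textsc{Serve}$(S)$ over the parts $S$
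of a partition attaining $\best(V)$.
\end{algorithmic}
\end{algorithm}

\subsection{The Analysis}\label{sec:analysis}
We first show that a cheap partition exists.

\begin{lemma}\label{lem:partition}
There is a partition of $V$ into sets $S_1,\dots,S_p\in\U$ such that
\[
\sum_{i=1}^p\opt(S_i)\le\opt
\qquad\text{and}\qquad
\sum_{i=1}^p\tsp(S_i)\le\Bigl(1+\frac{2(k-1)}{K-k+1}\Bigr)\opt.
\]
\end{lemma}
\begin{proof}
Fix an optimal solution. For each depot, concatenate the tours from that depot
into one closed walk; for an unused depot, the walk is the depot alone. These $k$
walks cover $V$ and have total cost $\opt$.

Let $e$ be an edge of $F$. Just before $e$ was added, the forest had at least
$K+1$ components, and every edge between two of them cost at least $c(e)$. A walk
that meets $j$ of these components uses at least $j-1$ such edges. The $k$ walks
together meet all of them, so
\begin{equation}\label{eq:cheap}
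(K-k+1)\,c(e)\le\opt.
\end{equation}

As long as two of the walks share a vertex or are joined by an edge $e$ of $F$,
merge them into one closed walk. This costs nothing in the first case and $2c(e)$
in the second. Let $S_1,\dots,S_p$ be the vertex sets of the final walks. They
partition $V$, and no edge of $F$ joins two of them, so they belong to $\U$. There
are at most $k-1$ merges, so~\eqref{eq:cheap} gives the second inequality.
Each tour of the optimal solution lies inside one set $S_i$, together with its
depot. Hence the tours inside $S_i$ form a solution to $I[S_i]$, which gives the
first inequality.
\end{proof}

We next bound the cost and the running time for one part.

\begin{lemma}\label{lem:serve}
If $I[S]$ is feasible, then \textsc{Serve}$(S)$ returns a solution to $I[S]$ of
cost $a(S)\le2\alpha\,\tsp(S)+\opt(S)$. It can be implemented in
$f(|V|)+\bigO(k|V|^2\log^2|V|)$ time.
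\end{lemma}
\begin{proof}
The path $v_1\dots v_t$ costs at most $\alpha\,\tsp(S)$. Its edge $v_iv_{i+1}$
lies on $P_B$ only if $B$ contains the last copy of $v_i$ and the first copy of
$v_{i+1}$. Therefore $\sum_Bc(P_B)\le\alpha\,\tsp(S)$.

Fix an optimal solution to $I[S]$, and label the copies of each customer with the
vehicles that serve it, one copy per unit delivered. Each label is used at most
$Q$ times. Any $j\ge1$ blocks contain more than $(j-1)Q$ copies, so they carry at
least $j$ different labels. By Hall's theorem, we can pick a label in each block
without picking any label twice. Assign each block to the depot of its picked
vehicle. Then depot $u$ receives at most $r_u$ blocks, so this assignment is
allowed in Step~3.

Suppose the vehicle picked for $B$ drives the tour $T_B$ from depot $u$ in the
optimal solution. Then $T_B$ visits a vertex $v$ of $P_B$. Insert a detour at $v$
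that follows $P_B$ back to its first vertex, forward to its last vertex, and back
to $v$. The resulting walk costs $c(T_B)+2c(P_B)$ and can be shortcut to $uP_Bu$.
Since the picked vehicles are distinct and Step~3 takes a cheapest assignment,
\[
a(S)\le\sum_B\bigl(c(T_B)+2c(P_B)\bigr)\le\opt(S)+2\alpha\,\tsp(S).
\]

For the running time, number the blocks from $1$ and let $b_0=0$. The last copy of
$v_i$ lies in block number $b_i=\lceil(q_{v_1}+\dots+q_{v_i})/Q\rceil$. The blocks
strictly between $b_{i-1}$ and $b_i$ are identical, each consisting of $Q$ copies
of $v_i$. So there are at most $2t$ different blocks, and we can read them and
their multiplicities off the prefix sums of the demands. Step~3 is then a
transportation problem in which depot $u$ supplies $r_u$ vehicles, each different
block demands its multiplicity, and one extra node absorbs the unused vehicles at
no cost. This network has $\bigO(|V|)$ nodes and $\bigO(k|V|)$ arcs, so Orlin's
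algorithm solves it in $\bigO(k|V|^2\log^2|V|)$ time.
\end{proof}

The main theorem follows by adding up the parts.

\begin{theorem}\label{thm:main}
Suppose the metric TSP has an $\alpha$-approximation algorithm with running time
$f$. Then, for every constant $\varepsilon>0$, the MD-SDVRP has a
$(2\alpha+1+\varepsilon)$-approximation algorithm with running time
$2^{\bigO(k/\varepsilon)}\cdot\bigO(f(|V|)+|V|^2\log^2|V|)$.
\end{theorem}
\begin{proof}
Let $S_1,\dots,S_p$ be the partition from Lemma~\ref{lem:partition}. Each
$\opt(S_i)$ is finite, so Lemma~\ref{lem:serve} applies to every part. By the two
lemmas and the choice of $K$, Algorithm~\ref{alg:main} returns a solution of cost
\[
\best(V)\le\sum_{i=1}^p\bigl(2\alpha\,\tsp(S_i)+\opt(S_i)\bigr)
\le\Bigl(2\alpha+1+\frac{4\alpha(k-1)}{K-k+1}\Bigr)\opt
\le(2\alpha+1+\varepsilon)\,\opt.
\]
The clusters take $\bigO(|V|^2\log|V|)$ time to compute. The algorithm calls
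\textsc{Serve} on at most $2^K$ sets, and the recurrence examines at most $3^K$
pairs $S'\subseteq S$. Since $K=\bigO(k/\varepsilon)$, the time bound follows from
Lemma~\ref{lem:serve}.
\end{proof}

\end{document}
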